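\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cone}{Cone}
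\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}

\title{The Range of the Global Dimension Function on Stability Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Zhang proved that the global dimension function on the stability
manifold of a smooth projective $n$-fold $X$ has infimum $n$, and that it is
constant when $K_X\in\Pic^0(X)$. We study the remaining values of this
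function. If $\pi_1(X)$ is finite, we prove a dichotomy on the distinguished
component: the function is constant when $K_X$ is numerically trivial, and
otherwise it takes every real value greater than $n$. In particular, for simply
connected $X$ it is bounded if and only if $K_X$ is trivial. We also show that
the hypothesis $K_X\in\Pic^0(X)$ cannot be weakened to numerical triviality.
For $n=4$ and for every $n\ge6$, there is an $n$-fold with $2$-torsion
canonical bundle and a stability condition of global dimension $n+2$.
\end{abstract}
\maketitle

\section{Introduction}
A stability condition $\sigma=(\cP,Z)$ on a triangulated category assigns real
phases to a class of semistable objects, and the stability conditions form a
complex manifold \cite{Bridgeland}. The global dimension
\[
 \gldim(\sigma)=\sup\{\phi_2-\phi_1\mid\Hom(\cP(\phi_1),\cP(\phi_2))\ne0\}
\]
of Ikeda--Qiu \cite{IQ,Qiu} is a continuous function on this manifold,
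invariant under autoequivalences. Throughout, $X$ is a connected smooth
projective complex variety of dimension $n\ge1$, and $\Stab(X)$ is the space of
stability conditions on $\Db(X)$ with respect to $K_{\rm num}(X)$. We write
$\Stab^\dagger(X)$ for the connected component containing the stability
conditions constructed by Li \cite{Li2026}.

\subsection{Motivations}
Kikuta--Ouchi--Takahashi showed that $\gldim\ge n$ on $\Stab(X)$ \cite{KOT}.
The main theorem of Wu--Zhang \cite[Theorem~1.1]{WZ} says that the infimum is
$n$, and that
\begin{itemize}
\item it is attained if $-K_X$ is ample;
\item $\gldim$ is constantly $n$ if $K_X\in\Pic^0(X)$;
\item it is not attained if $K_X$ is big and nef.
\end{itemize}
Two questions remain about the second statement. Does it have a converse, and
which values occur when $\gldim$ is not constant? Does it hold whenever $K_X$
is numerically trivial?

For curves the range is $[1,\infty)$, $\{1\}$ or $(1,2)$, according to the
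genus \cite[Section~4]{WZ}, and $\PP^2$ is treated in \cite{FLLQ}. Wu--Zhang
prove unboundedness when $\Db(X)$ has a nontrivial semiorthogonal decomposition
whose components carry stability conditions \cite[Section~5]{WZ}. This covers
several families of Fano varieties. It cannot apply when $K_X$ is globally
generated, since there is then no such decomposition \cite{KO}.

\subsection{Main results}
We answer the first question, in all dimensions, when the fundamental group is
finite.

\begin{theorem}[Proposition~\ref{prop:inf} and Theorem~\ref{thm:range}]
\label{thm:A}
Let $X$ be a smooth projective variety of dimension $n$.
\begin{enumerate}
\item If $K_X\equiv0$, then $\gldim$ is constantly $n$ on $\Stab^\dagger(X)$.
\item If $K_X\not\equiv0$ and $\pi_1(X)$ is finite, then
\[
 (n,\infty)\subseteq\gldim\bigl(\Stab^\dagger(X)\bigr)\subseteq[n,\infty).
\]
\end{enumerate}
\end{theorem}

Part (1) follows quickly from known results; the work lies in part (2).
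Together with \cite[Theorem~1.1]{WZ}, it gives the following.

\begin{corollary}
Let $X$ be simply connected. Then
\[
 \gldim\text{ is constant on }\Stab(X)
 \iff\gldim\text{ is bounded on }\Stab(X)
 \iff K_X\simeq\OO_X.
\]
The set of finite values of $\gldim$ is $[n,\infty)$ if $X$ is Fano, and
$(n,\infty)$ if $K_X$ is big and nef.
\end{corollary}

For example, $\gldim$ is unbounded for a smooth hypersurface of degree at least
$n+3$ in $\PP^{n+1}$, $n\ge2$, although its derived category is semiorthogonally
indecomposable. Curves of genus at least two show that the hypothesis on
$\pi_1(X)$ in Theorem~\ref{thm:A}(2) cannot be omitted. For the weaker
conclusion that $\gldim$ is nonconstant, the only case we leave open is that
$-K_X$ is nef and $\pi_1(X)$ is infinite (Remark~\ref{rem:open}).

The second question has a negative answer.

\begin{theorem}[Theorem~\ref{thm:torsion} and Example~\ref{ex:torsion}]
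\label{thm:B}
Let $X$ be the quotient of a strict Calabi--Yau manifold of even dimension
$n\ge4$ by a free involution. Then $K_X$ has order two, and $\gldim$ takes each
of the values
\[
 n,\ n+2,\ \dots,\ 2n-2
\]
on $\Stab(X)$. In every odd dimension $n\ge7$ there is also a variety with
$K_X$ of order two for which $n+2$ is a value.
\end{theorem}

By Theorem~\ref{thm:A}(1), the stability conditions of global dimension greater
than $n$ lie in no translate of $\Stab^\dagger(X)$ by an autoequivalence.
Disconnected stability manifolds of varieties were found in \cite{Nordskova};
see also \cite{OY}.

To prove both theorems, we make the flat bundles on $X$ almost massless and then
move their phases. Moving them together gives Theorem~\ref{thm:A}, and moving
only $\OO_X$ gives Theorem~\ref{thm:B}. The model is the behaviour of spherical
objects on K3 surfaces \cite{BridgelandK3}; see \cite{BPPW,RV} for
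degenerations of this kind. The main step is to separate the class of $\OO_X$
from the classes of the non-flat stable objects of nearby phase. On surfaces this
is related to the discontinuity of the Le Potier function considered by
Fu--Li--Zhao \cite{FLZ}.

We reduce that step to a statement about sheaves, using a tower of stability
conditions on the quotient categories of Meinhardt--Partsch \cite{MP}. The tower
is a form of the iterated tilting of \cite{BMT}; on threefolds, Li's stability
conditions were identified with double tilts in \cite{CF}. Our control of twists
by line bundles follows the Bayer and restriction properties of
\cite{Li2025,Li2026}, and the analytic estimate uses an argument of Rumin
\cite{Rumin}.

\subsection{Contents}
Section~\ref{sec:pre} collects the results we cite. Section~\ref{sec:tower}
constructs the tower, and Section~\ref{sec:flat} compares sheaves of small slope
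and discriminant with flat bundles. The two main theorems are proved in
Sections~\ref{sec:range} and~\ref{sec:torsion}.

\section{Preliminaries}\label{sec:pre}
The letters $c$ and $C$ denote positive constants. They may change from line to
line, but they do not depend on the objects being estimated.

\subsection{Bridgeland stability conditions}
All stability conditions satisfy the support property with respect to a class
map $v$ to a lattice of finite rank. We write $\A_\sigma=\cP(0,1]$ for the
heart, $m$ for the mass, $F_{>\phi}$ and $F_{\le\phi}$ for the
Harder--Narasimhan (HN) truncations, and $d$ for the distance between slicings.
For $z\in\C$, the stability condition $\sigma\cdot z$ has central charge
$e^{-\pi\ii z}Z$ and heart $\cP(\Re z,\Re z+1]$. If the HN phases of $F$ lie in
an interval of fixed length less than one, then $m(F)$, $|Z(F)|$ and $\|v(F)\|$
are comparable. We use the following standard facts.
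\begin{enumerate}
\item[(S1)] Let $\mathsf Q$ be a quadratic form which is nonnegative on
$\sigma$-semistable classes. Let $Z_t$ be a path starting at $Z$ with
$\mathsf Q$ negative definite on every $\ker Z_t$. Then $Z_t$ lifts uniquely to
a path $\sigma_t$ starting at $\sigma$, and $\mathsf Q\ge0$ on
$\sigma_t$-semistable classes \cite[Proposition~A.5]{BMS}.
\item[(S2)] If $Z$ is rational, then $\A_\sigma$ is noetherian
\cite[Proposition~5.0.1]{AP}. A stability function with discrete imaginary part
on a noetherian heart has the HN property \cite[Proposition~4.10]{MS}.
\item[(S3)] Stability of an object is an open condition. Two stability
conditions with the same central charge and $d<1$ coincide
\cite[Lemma~6.4]{Bridgeland}.
\item[(S4)] The map $\sigma\mapsto Z$ is a local homeomorphism of Hausdorff
spaces. So if each path in a continuous family of paths lifts, with continuously
varying initial points, then the lifts vary continuously.
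\end{enumerate}

\begin{lemma}\label{lem:interpolate}
Let $\sigma=(\cP,Z)$ be a stability condition and let $\Im Z'=\Im Z$. Suppose
$\Re Z'\ge c\Re Z$ on all stable objects of phase close to $0$. Then the segment
from $Z$ to $Z'$ lifts to a path of stability conditions with heart $\A_\sigma$.
\end{lemma}

\begin{proof}
Apply (S1) to $\Re Z\cdot\Re Z'+M(\Im Z)^2-\epsilon\|v\|^2$, with $M$ large and
$\epsilon$ small. Take two slicings $\cP_1,\cP_2$ on the path with $d<\frac12$,
and let $F\in\cP_1(0,1]$. Its $\cP_2$-truncations satisfy
\[
 F_{>1}\in\cP_1(\tfrac12,1]\cap\cP_2(1,\tfrac32),\qquad
 F_{\le0}\in\cP_1(0,\tfrac12)\cap\cP_2(-\tfrac12,0].
\]
Both vanish, by the sign of $\Im Z$. So the heart is constant.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\sigma_t=(\cP_t,Z_t)$ be a path of stability conditions, let $(\cP,Z)$ be
a stability condition, and let $0\le\lambda<1$. Suppose that $Z(F)\ne0$ and
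$\arg(Z_t(F)/Z(F))\in[0,\pi\lambda]$ for all $t$ and all $\sigma_t$-semistable
$F$. If the inclusions $\cP(\phi)\subset\cP_t[\phi,\phi+\lambda]$ hold for
$t=0$, then they hold for all $t$.
\end{lemma}

\begin{proof}
By continuity we may assume
$\cP(\phi)\subset\cP_t[\phi-\epsilon,\phi+\lambda+\epsilon]$ for all $\phi$,
where $\lambda+2\epsilon<1$. Let $F\in\cP(\phi)$, and suppose its first
$\sigma_t$-HN factor $A$ has phase $\psi>\phi+\lambda$. Then
$A\in\cP(>\phi-\epsilon)$. As $A$ is an extension of $F$ and $F_{<\psi}[-1]$, it
also lies in $\cP(\le\phi)$. Hence $\arg(Z_t(A)/Z(A))\in(\pi\lambda,\pi)$, a
contradiction. Dually, a last HN factor of phase less than $\phi$ lies in
$\cP[\phi,\phi+\epsilon)$ and gives an argument in $(-2\pi\epsilon,0)$.
\end{proof}

Fix a classical generator $\mathsf G$ of $\Db(X)$ and put
$\sz(F)=\sum_k\hom(\mathsf G,F[k])$. This is subadditive in triangles. For fixed
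$E$, the numbers $\hom(E,F)$ and $\hom(F,E)$ are at most $C\sz(F)$, and so is the
norm of $[F]\in K_{\rm num}(X)$. By Serre duality, the \emph{mass-Hom bound} of
\cite{LLL} is equivalent to $\sz\le Cm$.

\begin{theorem}[\cite{Li2026,CF,LLL,Cheng}]\label{thm:Li}
Let $\iota\colon X\hookrightarrow\PP^s$ be an embedding with hyperplane class
$H$, and put $p_F(t)=\int_{\PP^s}e^{tH}\ch(\iota_*F)$.
\begin{enumerate}
\item For rational $a\gg0$ there is a stability condition
$\sigma^a=(\cP^a,Z^a)$, with respect to the lattice of the polynomials $p_F$,
such that $Z^a(F)=-p_F(-\ii a)$, all $\OO_x$ are stable of phase one, and
$d(\cP^a,\cP^a\otimes\OO(H))\le s/(\pi a)$.
\item The $\sigma^a$ lie in one connected component for this lattice. Every
member of it has a mass-Hom bound, and hence belongs to $\Stab(X)$. The
component $\Stab^\dagger(X)$ of $\Stab(X)$ containing it does not depend on
$\iota$.
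\end{enumerate}
\end{theorem}

The estimate in (1) comes from \cite[Theorem~2.4]{CF}. Part (2) is
\cite[Theorems~1.1 and~1.3]{LLL} with \cite[Corollary~B and Theorem~E]{Cheng}.

\subsection{The global dimension function}
One has $\gldim(\sigma')\le\gldim(\sigma)+2d(\cP,\cP')$. Serre duality gives, as
in \cite[Section~3.3]{WZ},
\begin{equation}\label{eq:serre}
 \gldim(\sigma)\le n+d(\cP,\cP\otimes K_X).
\end{equation}

\begin{proposition}\label{prop:inf}
The image of $\Stab^\dagger(X)$ under $\gldim$ is an interval in $\R$ with
infimum $n$. If $K_X\equiv0$, then every $\sigma\in\Stab^\dagger(X)$ satisfies
$\sigma\otimes K_X=\sigma$ and $\gldim(\sigma)=n$.
\end{proposition}

\begin{proof}
Each of $K_X^{\pm1}$ is a direct summand of a bounded complex in degrees $\le0$
whose terms are sums of line bundles $\OO(kH)$. Hence
$d(\cP^a,\cP^a\otimes K_X)\le C/a$. The first claim follows from
\eqref{eq:serre} and the bound $\gldim\ge n$ of \cite[Theorem~4.2]{KOT}. If
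$K_X\equiv0$, tensoring by $K_X$ preserves central charges, so its fixed locus
is open and closed. By (S3) it contains $\sigma^a$ for $a\gg0$.
\end{proof}

\section{Stability conditions on quotient categories}\label{sec:tower}
In this section, we descend $\sigma^a$ to the quotients of $\Db(X)$ by
codimension, and then deform the resulting tower. Let $n\ge2$. Fix a very ample
$H$ and a line bundle $L$ such that $2L-K_X$ is a multiple of $H$; for instance,
take $L$ very positive and $H=2L-K_X$. This condition is unchanged by
$L\mapsto L+H$ and passes to smooth members of $|NH|$.

\subsection{The mesh of a stability condition}
Put $T=-\otimes\OO(H)$ and $U=T^{-1}$. Let $v_i(F)$ be the coefficient of
$t^{n-i}$ in $p_{F\otimes L}(t)$, and let $v_{\le j}=(v_0,\dots,v_j)$. A
\emph{form of degree $e$} is a real combination $b=\sum_{i\le e}c_iv_i$ with
$c_e\ne0$. For $N>0$, the form $b(1-U^N)$ has degree $e-1$ and a leading
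coefficient of the same sign. Therefore $b,bU,\dots,bU^n$ span the forms of
degree at most $e$, and so do $b,bT,\dots,bT^n$.

Let $\D_j$ be the quotient of $\Db(X)$ by the complexes supported in codimension
greater than $j$, with class map $v_{\le j}$. We put $\D_{n+1}=\D_n=\Db(X)$. The
projection $\pi\colon\D_j\to\D_{j-1}$ is often omitted from the notation. When
working in $\D_j$, the letter $\eta$ denotes a point of codimension $j$, and
$\OO_\eta$ the structure sheaf of its closure. If $E$ or $F$ is supported in
codimension $j$, then
$\Hom_{\D_j}(E,F)=\bigoplus_\eta\Hom(E_\eta,F_\eta)$.

\begin{definition}
Let $\sigma=(\cP,Z)$ be a stability condition on $\D_j$.
\begin{enumerate}
\item It has \emph{mesh $N$} if there is $\lambda<1$ with
$T^k\cP(\le\phi)\subset\cP(\le\phi+\lambda)$ for all $\phi$ and $1\le k\le N$.
It has \emph{weak mesh $N$} if this holds with $\lambda=1$.
\item It is \emph{nondegenerate} if every nontrivial real combination of $\Re Z$
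and $\Im Z$ has degree at least $j-1$. It is \emph{normalized} if in addition
$\OO_\eta\in\cP(1)$ for all $\eta$.
\end{enumerate}
\end{definition}

The inclusion in (1) is equivalent to $U^k\cP(>\phi+\lambda)\subset\cP(>\phi)$.
By the Koszul complex of $|H|$, the object $TF$ is an iterated extension of the
objects $U^kF[k]$ with $k\ge0$. So weak mesh $1$ implies
$T\cP(>\phi)\subset\cP(>\phi)$, or equivalently
$U\cP(\le\phi)\subset\cP(\le\phi)$. In the situation of (1) we obtain
\[
 T^k\cP(\phi)\subset\cP[\phi,\phi+\lambda],\qquad
 U^k\cP(\phi)\subset\cP[\phi-\lambda,\phi]\qquad(0\le k\le N).
\]

\begin{lemma}\label{lem:key}
Let $\sigma$ have mesh $N\ge n$, and let $B=\Im Z$ have degree $e$. Every
semistable $F$ of phase close to $0$ satisfies
\[
 -B(U^NF)\ge c\|v_{\le e}(F)\|-C|B(F)|.
\]
\end{lemma}

\begin{proof}
Put $\delta=(1-\lambda)/2$, let $F\in\cP(\phi)$ with $|\phi|\le\delta$, and fix
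$0\le k\le n$. Split $U^kF$ into $G=(U^kF)_{<-\delta}$ and its HN factors $G_i$
of phases $\psi_i\in[-\delta,\phi]$. Then
$U^{N-k}G_i\in\cP[-1+\delta,\psi_i]$. Since $U^NF\in\cP(\ge-1+\delta)$, it
follows that $U^{N-k}G\in\cP[-1+\delta,-\delta)$. Thus $U^{N-k}$ changes the
mass of each piece by a bounded factor, and
\[
 -B(U^{N-k}G)\ge c|B(G)|,\qquad
 -B(U^{N-k}G_i)\ge c|B(G_i)|\quad\text{if }\psi_i\le0.
\]
Over the indices with $\psi_i>0$, both $\sum B(G_i)$ and $\sum B(U^{N-k}G_i)$
are at most $C|\sin\pi\phi|\,m(F)=C|B(F)|$. Hence
$-B(U^NF)\ge c|B(U^kF)|-C|B(F)|$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $\sigma$ be a stability condition on $\D_j$, where $1\le j\le n$.
\begin{enumerate}
\item If $\sigma$ has weak mesh $1$, then every $\OO_\eta$ is semistable.
\item If $\sigma$ is normalized, then $\cP(>0)$ lies in the standard aisle
$\D_j^{\le0}$.
\item If $\sigma$ is normalized of mesh $n$, then the category $\cS$ of sheaves
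supported in codimension $j$ is a Serre subcategory of $\A_\sigma$. It consists
of the $F\in\cP(1)$ with $v_{\le j-1}(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\otimes\OO_D=0$ in $\D_j$ for some $D\in|H|$, then $A$ is supported in
codimension at least $j$, because $D$ is ample.

(1) Let $A\to\OO_\eta\to A'$ be an HN truncation triangle. Choose a section $s$
of $\OO(H)$ whose divisor $D$ misses $\eta$. The map
$TA\to T\OO_\eta\simeq\OO_\eta$ factors through $A$, and this splits
$s\colon A\to TA$. After tensoring with $\OO_D$, the map $s$ is both zero and
split injective. So $A$ and $A'$ are supported in codimension at least $j$.
Suppose both have nonzero stalk at a point of codimension $j$. As
$\Hom^{\le0}(A,A')=0$, the top cohomology of $A$ there lies in lower degree than
the bottom cohomology of $A'$. Then $\OO_\eta$ has cohomology in both degrees,
which is absurd. Hence $A=0$ or $A'=0$.

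(2) If $H^k(F)$ is the top cohomology sheaf of $F$, there is a nonzero map
$F\to\OO_\eta[-k]$ for some $\eta$.

(3) Let $\cS'$ be the second category. It contains $\cS$. The forms
$(\Im Z)U^k$ with $0\le k\le n$ are nonnegative on $\cP(1)$ and vanish together
exactly on $\cS'$. So $\cS'$ is a Serre subcategory of $\A_\sigma$ of finite
length, and it is preserved by $T^{\pm1}$. If $G\in\cS'$ is simple, each section
of $\OO(H)$ gives a map $G\to TG$ which is zero or invertible. They are not all
zero, as $|H|$ has no base points. Thus $G\otimes\OO_D=0$ for some $D$, and
$G\in\A_\sigma\cap\ker\pi=\cS$.
\end{proof}

In case (3), $\pi\A_\sigma\simeq\A_\sigma/\cS$ is the heart of a bounded
t-structure on $\D_{j-1}$. If $\pi F\in\pi\A_\sigma$, then the
$\A_\sigma$-cohomology of $F$ in nonzero degrees lies in $\cS$. For such $F$ we
therefore have
\begin{equation}\label{eq:criterion}
 F\in\A_\sigma\iff\Hom(\OO_\eta[k],F)=0=\Hom(F,\OO_\eta[-k])
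 \text{ for all $\eta$ and }k>0.
\end{equation}
We say that $\sigma$ \emph{lies over} a stability condition $\bar\sigma$ on
$\D_{j-1}$ if $\pi\A_\sigma=\A_{\bar\sigma}$ and $\Im Z=\Im\bar Z$.

\begin{lemma}\label{lem:speed}
Let $\sigma$ be normalized of weak mesh $n$.
\begin{enumerate}
\item For each compact $I\subset\R\setminus\Z$ there is $\epsilon>0$ with
$U^n\cP(\le\phi)\subset\cP(\le\phi-\epsilon)$ for all $\phi\in I$.
\item Suppose $\sigma$ has mesh $n$. If $F\in\cP(\le1)$ and
$\Hom(\OO_\eta,F)=0$ for all $\eta$, then $U^tF\in\cP(\le\frac12)$ for $t\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in\cP(\le\phi)$, and let $G\to U^nF\to G'$ be the triangle of the first
HN factor, of phase $\psi\le\phi$. For $0\le k\le n$, the object $T^kG$ is an
extension of $U^{n-k}F$ and $T^kG'[-1]$, so it lies in $\cP[\psi,\phi]$. With
$B=\Im(e^{-\pi\ii\phi}Z)$ we get $|B(T^kG)|\le C(\phi-\psi)\|v(G)\|$. For
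$\phi\in I$ the form $B$ has degree $j$, and so $\phi-\psi\ge c$. This is (1).
If $\phi=\psi=1$, the same estimate gives $G\in\cS$. So in (2) we have
$U^nF\in\cP(<1)$, and (1) applies.
\end{proof}

\subsection{The tower}
\begin{proposition}\label{prop:descent}
Let $1\le j\le n$ and $N\ge2n$. Let $\sigma$ be a stability condition on
$\D_{j+1}$ of mesh $2N$, with $Z$ rational and $b=\Im Z$ of degree $j$ with
positive leading coefficient. Assume that $\sigma$ is normalized if $j<n$, and
that all $\OO_x$ lie in $\A_\sigma$ if $j=n$. Then there is a normalized
$\bar\sigma$ on $\D_j$ of mesh $N-n$ with
\[
 \bar Z=-b+\ii\,b(1-U^N),\qquad\bar\cP(\tfrac12,\tfrac32]=\pi\A_\sigma.
\]
Moreover,
\begin{equation}\label{eq:sandwich}
 \bar\cP(>\tfrac34)\subset T^N\bar\cP(>\tfrac12)\subset\bar\cP(\ge\tfrac34).
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=bU^N$ and $\cH=\pi\A_\sigma$. By Lemma~\ref{lem:key} and the support
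property, every $\sigma$-semistable $F\in\A_\sigma$ satisfies
\[
 \pm\ell(F)\ge c\|v_{\le j}(F)\|-Cb(F),
\]
with the sign $+$ exactly when its phase exceeds $\frac12$. By
Lemma~\ref{lem:points}(3), $-\ell+\ii b$ is a stability function on $\cH$. It
has the HN property by (S2). For any $F\in\A_\sigma$, summing over the HN
factors gives
\[
 c\|v_{\le j}(F)\|\le2\ell(F_{>1/2})-\ell(F)+Cb(F).
\]
If $\pi F$ is semistable, then $\ell(F_{>1/2})\le|\ell(F)|$. This proves the
support property. A shear and a rotation now produce $\bar\sigma$.

The aisles $\cU_k=T^k\bar\cP(>\frac12)$ satisfy
$\cU_0\supset\cU_1\supset\dots\supset\cU_{2N}\supset\cU_0[1]$. So $T^N\cH$ is a
tilt of $\cH$. As $\ell\ge0$ on $T^N\cH$, and $\ell=0$ corresponds to the phase
$\frac34$, we obtain \eqref{eq:sandwich}. For $0\le k\le N$ it follows that
\begin{align*}
 U^k\bar\cP(>-\tfrac14)&\subset\cU_{N-k}[-1]\subset\bar\cP(>-\tfrac12),\\
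 U^k\bar\cP(>\tfrac12)&\subset\cU_{2N-k}[-1]\subset\bar\cP(\ge-\tfrac14).
\end{align*}
Hence $\bar\sigma$ has weak mesh $N$.

By Lemma~\ref{lem:points}(1), $\OO_\eta[k]\in\bar\cP(1)$ for some even $k$. If
$j=n$, then $k=0$ by assumption. Otherwise, lift this object to
$G\in\A_\sigma$. Lemma~\ref{lem:points}(2) gives $k\ge0$. At a point
$x\in\overline{\{\eta\}}$ of codimension $j+1$, the bottom cohomology of $G_x$
lies in degree at most $-k$ and has depth at most one. So
$\Hom(\OO_x[i],G)\ne0$ for some $i\ge k-1$, which forces $k\le1$. Thus $k=0$,
and $\bar\sigma$ is normalized.

Finally, let $k\le N-n$. For $\phi$ within $\frac18$ of an integer, the first
displayed inclusion gives
$T^k\bar\cP(\le\phi)\subset\bar\cP(\le\phi+\frac78)$. For the other $\phi$, use
$T^k\bar\cP(\le\phi)\subset U^n\bar\cP(\le\phi+1)$ and
Lemma~\ref{lem:speed}(1).
\end{proof}

Put $N_0=n$ and $N_j=2N_{j-1}+n$. For $a\gg0$, the stability condition
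$\sigma_{n+1}=(\sigma^a\otimes L^{-1})\cdot\frac12$ has mesh $2N_n$, and the
imaginary part of its central charge is $b_n(F)=\Re p_{F\otimes L}(-\ii a)$.
Proposition~\ref{prop:descent} gives normalized stability conditions
$\sigma_j=(\cP_j,Z_j)$ on $\D_j$ of mesh $2N_{j-1}$, for $j=n,\dots,1$, with
\[
 Z_j=-b_j+\ii b_{j-1},\qquad b_{j-1}=b_j(1-U^{N_j}).
\]
Write $\A_j$ for the heart of $\sigma_j$. By construction, $\sigma_{j+1}$ lies
over $\sigma_j\cdot\frac12$.

By Lemmas~\ref{lem:key} and~\ref{lem:interpolate}, $\sigma_n$ and $\sigma_{n+1}$
lie in the same connected component for the class map $v_{\le n}$. We call it
$\Sigma$. By Theorem~\ref{thm:Li}, its members have mass-Hom bounds, and
$\Sigma\otimes L\subset\Stab^\dagger(X)$.

\subsection{Deforming the tower}
\begin{lemma}\label{lem:operator}
Let $\sigma$ be nondegenerate of mesh $N\ge n$. The path $Z_w=Z(1-wU^N)$,
$0\le w<1$, lifts to a path $\sigma_w$ starting at $\sigma$. Each $\sigma_w$ is
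nondegenerate of mesh $N$, is normalized if $\sigma$ is, and satisfies
$\cP(\phi)\subset\cP_w[\phi,\phi+1)$.
\end{lemma}

\begin{proof}
Put $\xi(F)=Z(U^NF)/Z(F)$, and let $\Xi$ be the closure of its values on
semistable objects. This is a compact subset of the closed lower half-plane. We
claim $\Xi\cap\R\subset\{1\}$. A real point of $\Xi$ comes from a limit $v$ of
normalized semistable classes whose phases converge to some $\theta$. The form
$\Im(e^{-\pi\ii\theta}Z)$ vanishes on $v$ and on $U^Nv$. Lemma~\ref{lem:key} for
$\sigma\cdot\theta$ gives $v_{\le j-1}=0$, so $Uv=v$, proving the claim.

Fix $w_0<1$, and $\epsilon\in(0,1)$ with $(1+\epsilon)w_0<1$. Let $D_R$ be the
closed disc with centre $1-\ii R$ whose boundary passes through $1\pm\epsilon$.
Its interior contains $\Xi$ for all $R\ge R_0$. So for small $\epsilon_R>0$ the
form
\[
 (R^2+\epsilon^2)|Z|^2-|ZU^N-(1-\ii R)Z|^2-\epsilon_R\|v\|^2
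\]
is nonnegative on semistable classes. It is negative definite on $\ker Z_w$ for
$w\le w_0$, since $1/w\notin D_R$. By (S1) the path lifts, and every
$\sigma_w$-semistable $F$ has $Z(F)\ne0$ and
\[
 \xi(F)\in\bigcap_{R\ge R_0}D_R=D_{R_0}\cap\{\Im\le0\}.
\]
Hence $Z_w/Z=1-w\xi$ and $Z_w/ZU^N=\xi^{-1}-w$ have arguments in
$[0,\pi\lambda]$ for some $\lambda<1$. After increasing $\lambda$, apply
Lemma~\ref{lem:compare} to $\sigma$ and to $T^N\sigma$. It shows that
$\cP(\phi)$ and $T^N\cP(\phi)$ both lie in $\cP_w[\phi,\phi+\lambda]$. For
$k\le N$ we get
\[
 T^k\cP_w(\le\phi)\subset T^k\cP(\le\phi)\subset T^N\cP(\le\phi)
 \subset\cP_w(\le\phi+\lambda).
\]
The operator $1-wU^N$ preserves degrees. Finally, $\OO_\eta$ stays semistable by
Lemma~\ref{lem:points}(1), and $Z_w(\OO_\eta)=(1-w)Z(\OO_\eta)$.
\end{proof}

We write $R_k(w)\sigma$ for $\sigma_w$ when $N=N_k$. This operation commutes with
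the $\C$-action. For $2\le j\le n$ and
$\mathbf w=(w_2,\dots,w_{j-1})\in[0,1)^{j-2}$, define
\[
 \sigma_j(\mathbf w)=R_2(w_2)\cdots R_{j-1}(w_{j-1})\sigma_j.
\]
This is normalized of mesh $n$, and $\sigma_n(\mathbf w)\in\Sigma$. Define $z(w)$
by $e^{-\pi\ii z(w)}=w-\ii(1-w)$, in such a way that $\vartheta(w)=\Re z(w)$
decreases from $\frac12$ to $0$.

\begin{proposition}\label{prop:over}
For $2\le j<n$, the stability condition $\sigma_{j+1}(\mathbf w,w)$ depends
continuously on $w$ and lies over $\sigma_j(\mathbf w)\cdot z(w)$.
\end{proposition}

\begin{proof}
Continuity follows from (S4). Suppose that $\sigma$ lies over $\bar\sigma$. Let
$\sigma'$ be normalized of mesh $n$, and let $\bar\sigma'$ have the same
imaginary part $B'$. Assume $\cP(\phi)\subset\cP'[\phi,\phi+1)$ and
$\bar\cP(\phi)\subset\bar\cP'[\phi,\phi+1)$. We claim that $\sigma'$ lies over
$\bar\sigma'$.

Indeed, $\A_{\sigma'}=\langle\cF,\cT[-1]\rangle$ for a torsion pair $(\cT,\cF)$
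on $\A_\sigma$, with $B'<0$ on nonzero objects of $\cT$ and $B'\ge0$ on $\cF$.
The same holds downstairs for a torsion pair $(\bar\cT,\bar\cF)$. Subobjects and
quotients lift along $\A_\sigma\to\A_\sigma/\cS$. So the signs of $B'$ give
$\pi\cT\subset\bar\cT$ and $\pi\cF\subset\bar\cF$, which proves the claim.

The claim shows that $R_j(w)\sigma_{j+1}$ lies over $\sigma_j\cdot z(w)$, since
both have imaginary part $(1-w)b_j+wb_{j-1}$. Now apply
$R_{j-1}(w_{j-1}),\dots,R_2(w_2)$ to both, using the claim each time.
\end{proof}

\section{Almost flat sheaves}\label{sec:flat}
From now on $\pi_1(X)$ is finite. A \emph{flat bundle} is the bundle of a
complex representation of $\pi_1(X)$. Let $S_i$ be the irreducible ones, and let
$W$ be the bundle of the regular representation. The $S_i$ are slope stable,
$\ch(S_i)=\rk S_i$, and $\Ext^1(S_i,S_k)=0$. Every flat $W'$ has
$\hom(W',W)=\rk W'$.

\subsection{The second level of the tower}
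Put $\deg=H^{n-1}\ch_1/H^n$, $\kappa=H^{n-2}\ch_2/H^n$ and $\mu=\deg/\rk$. A
slope semistable torsion-free sheaf satisfies Bogomolov's inequality
$\Delta:=\frac12\mu^2\rk-\kappa\ge0$. By Riemann--Roch and our choice of $L$,
\[
 b_1=c_1(\deg-\beta\rk),\qquad b_2=c_2(\kappa-\gamma\deg-\alpha\rk),\qquad
 c_1,c_2>0.
\]
Here $\beta$ and $\gamma$ do not depend on $a$, while $\alpha\to\infty$ as
$a\to\infty$. Put $q(\mu)=\frac12\mu^2-\gamma\mu-\alpha$. We first add a
multiple of $H$ to $L$ so that $\beta<0$. We then fix $a$ so large that
$q(\beta)<0$ and $q(0)<0$. For $\mu>\beta$, let $\psi(\mu)$ be the phase of
$-c_2q(\mu)+\ii c_1(\mu-\beta)$. It increases strictly from $0$ to $1$, and
$\psi(0)<\frac12$.

\begin{lemma}\label{lem:tilt}
The heart $\A_2$ consists of the complexes $F$ in degrees $-1,0$ such that
$H^{-1}F$ is torsion-free with $\mu_{\max}\le\beta$, and $\mu_{\min}(H^0F)>\beta$.
With respect to $\sigma_2$, the following hold.
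\begin{enumerate}
\item If $F\in\A_2$ and $\rk H^0F>0$, then $\phi^-(F)\le\psi(\mu_{\min}(H^0F))$.
\item If $Q\in\A_2$ is a torsion-free sheaf, then
$\phi^+(Q)\le\psi(\mu_{\max}(Q))$.
\item Each $S_i$ is stable of phase $\psi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:points}, $\cP_1(1)$ consists of torsion sheaves. An object
$F\in\cP_1(0,1)$ lies in $\D_1^{\le0}$ and has $\Hom(\OO_\eta[k],F)=0$ for
$k\ge0$. So its stalks over the discrete valuation rings $\OO_{X,\eta}$ are free
modules in degree zero. Thus $\sigma_1$ is slope stability. The complexes in the
statement form a heart, which lies in $\A_2$ by \eqref{eq:criterion}. So it
equals $\A_2$.

The last slope HN factor of $H^0F$ is a quotient of $F$ in $\A_2$, and
Bogomolov's inequality gives (1). A nonzero subobject $G$ of $Q$ is a sheaf with
a nonzero map to $Q$, so $\mu_{\min}(G)\le\mu_{\max}(Q)$; this gives (2). In
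particular $S_i$ is semistable. A nonzero subobject $G\subset S_i$ in
$\cP_2(\psi(0))$ has $\mu_{\min}(G)\ge0$ by (1). So it surjects generically onto
$S_i$, and $b_1(G)\ge b_1(S_i)$. Hence $G=S_i$.
\end{proof}

\subsection{Size estimates}
Put $h_j^k(F)=b_j(H^k_{\A_{j+1}}F)$. This depends only on the image of $F$ in
$\D_j$, and it is subadditive in triangles. Define
\[
 |F|_j=\sum_k\bigl(h_j^k(F)+h_{j-1}^k(F)\bigr),\qquad
 e_j(F)=\sum_{k\ge j-1}h_j^k(F).
\]
By \eqref{eq:sandwich}, the numbers $h_{j-1}^k(F)$, $h_j^k(F)$ and
$h_j^k(U^{N_j}F)$ are the sums of $|b_{j-1}|$, $|b_j|$ and $|b_j-b_{j-1}|$ over
the $\sigma_j$-HN factors of $F[k]$ with phases in $(0,1]$, $(\frac12,\frac32]$
and $(\frac34,\frac74]$ respectively. So $|F|_j$ is comparable to the
$\sigma_j$-mass. It follows that $|T^{\pm1}F|_j\le C|F|_j$ and
$|F|_1\le C|F|_2$. The same description gives
\begin{gather}
 e_j(U^{N_j}F)\le e_j(F)+e_{j-1}(F),\label{eq:lefschetz}\\
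 c\,m(F_{\le5/2-j})\le e_j(F)+e_j(U^{N_j}F)\le C\,m(F_{\le11/4-j}),
 \label{eq:low}
\end{gather}
with masses and truncations taken for $\sigma_j$. For \eqref{eq:lefschetz}, note
that $|b_j-b_{j-1}|\le|b_{j-1}|$ in phases $(\frac12,\frac34]+\Z$.

\begin{lemma}\label{lem:negative}
For $1\le j\le n$ and $t\gg0$ we have $U^tW\in\cP_j(\le\frac32-j)$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. Assume it for $j$, and put $F=U^tW[j]\in\D_{j+1}$. The
$\A_{j+1}$-cohomology of $F$ in negative degrees lies in $\cS$. For $k\ge0$ and
$\eta$ of codimension $j+1$, we have
$\Hom(\OO_\eta[k],F)=\Ext^{j-k}(\OO_\eta,W)=0$. So $F\in\cP_{j+1}(\le1)$, and
Lemma~\ref{lem:speed}(2) applies.
\end{proof}

The category $\D_2$ is not Hom-finite when $n>2$. The next bound is our
substitute.

\begin{lemma}\label{lem:ext}
For fixed $\theta>0$, every $G\in\cP_2(\ge\theta)$ satisfies
$\dim\Hom_{\D_2}(G,W[1])\le C|G|_2$.
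\end{lemma}

\begin{proof}
By Lemma~\ref{lem:speed}(1), there is $t_0$ with
$T^{t_0}\cP_2(\ge\theta)\subset\cP_2(>\frac12)$. Take finitely many independent
morphisms $G\to W[1]$. We lift them one level at a time to morphisms
$\tilde G\to W[1]$ in $\Db(X)$, in such a way that
$T^{t_0}\tilde G\in\cP_j(>\frac52-j)$ for $2\le j\le n$. To pass from $j$ to
$j+1$, represent the morphisms with a common source $G'\in\D_{j+1}$. Then replace
$T^{t_0}G'$ by its truncation in $\cP_{j+1}(>2-j)$, which has the same image in
$\D_j$.

Now $e_j(T^t\tilde G)=0$ for $t\ge t_0$. Iterating \eqref{eq:lefschetz} gives,
for each fixed $t$,
\[
 e_n(T^t\tilde G)\le C\sum_{t\le t'<t_0}e_2(T^{t'}G)\le C|G|_2.
\]
Fix $t$ with $T^tW[1]\in\cP_n(\le\frac52-n)$, by Lemma~\ref{lem:negative}. Every
morphism $T^t\tilde G\to T^tW[1]$ factors through $(T^t\tilde G)_{\le5/2-n}$. By
\eqref{eq:low}, this object has mass at most $C|G|_2$. The mass-Hom bound for
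$\sigma_n$ finishes the proof.
\end{proof}

A smooth divisor $i\colon D\hookrightarrow X$ in $|NH|$, of dimension at least
two, has its own tower and its own functions $|\cdot|_j$.

\begin{lemma}\label{lem:push}
For $G\in\Db(D)$ we have $|i_*G|_2\le C|G|_1$.
\end{lemma}

\begin{proof}
By subadditivity we may assume that $G$ is a torsion sheaf, where the claim is
clear, or a slope semistable torsion-free sheaf. Let $F=i_*G\in\A_2$ and
$F'=F_{>1/2}$. Since $|F|_2=b_1(F)+2b_2(F')-b_2(F)$, we must bound $b_2(F')$ from
above.

There is an exact sequence of sheaves $0\to E\to F'\to i_*I\to0$, with
$I\subset G$ and $E$ torsion-free of slopes at most $\beta$. Semistability gives
$b_2(i_*I)\le C|G|_1$. The map $F'(-D)\to E$ is generically surjective, so the
slopes of $E$ lie in $[\beta-N,\beta]$. On this interval
$q(\mu)\le C(\beta-\mu)$. Bogomolov's inequality and $b_1(F')\ge0$ now give
$b_2(E)\le-Cb_1(E)\le Cb_1(i_*I)\le C|G|_1$.
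\end{proof}

\subsection{An estimate on surfaces}
Pointwise norms of matrices are Hilbert--Schmidt norms unless stated otherwise.

\begin{proposition}\label{prop:analytic}
Let $Y$ be a simply connected compact K\"ahler surface. There is a constant $C$
such that every Hermitian holomorphic bundle $E$ on $Y$, of any rank $r$ and
with curvature $\Theta$, satisfies
\[
 h^0(E)-h^1(E)\ge r-C\int_Y|\Theta|^2.
\]
\end{proposition}

\begin{proof}
Put $\epsilon=\int|\Theta|^2$, and write $\|\cdot\|$ for $L^2$-norms.

\emph{Step 1: an almost parallel frame.} Cover $Y$ by finitely many small
geodesically convex balls $Y_i$. In normal coordinates on $Y_i$, the connection
matrix in the radial gauge centred at $y$ satisfies
$|A_y(x)|^2\le C\int_0^1|\Theta|^2(y+t(x-y))\,dt$. Averaging over $y$, we find a
unitary frame $u_i\colon\C^r\to E|_{Y_i}$ with $\|\nabla u_i\|^2\le C\epsilon$.
The Poincar\'e inequality on $Y_i\cap Y_k$ gives constant unitary matrices
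$g_{ik}$ with $\|u_i^*u_k-g_{ik}\|^2\le C\epsilon$. Hence
$|g_{ik}g_{kl}-g_{il}|^2\le C\epsilon$ for each triangle of the nerve.

Change the $u_i$ by constants so that $g_{ik}=1$ along a spanning tree. The nerve
is simply connected, so the loop defined by any other edge is a fixed product of
conjugates of triangles. Since the norm is unitarily invariant,
$|g_{ik}-1|^2\le C\epsilon$ for all edges. Put $u=\sum\chi_iu_i$ for a partition
of unity $\chi_i$. Then $u$ has operator norm at most one, and
$1-u^*u=\frac12\sum\chi_i\chi_k(u_i-u_k)^*(u_i-u_k)$. Thus
\[
 \|\nabla u\|^2\le C\epsilon,\qquad
 \int\tr(1-uu^*)=\int\tr(1-u^*u)\le C\epsilon.
\]

\emph{Step 2: Rumin's inequality.} Let $f_1,\dots,f_M$ be sections of a Hermitian
bundle with unitary connection, such that
$\|\sum z_if_i\|_{H^1}^2\le\sum|z_i|^2$ for all $z\in\C^M$. Put
$\rho_f=\sum f_if_i^*$. We claim that $\|\rho_f\|^2\le CM$, with $C$ independent
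of the bundle.

Let $P=\nabla^*\nabla+1$, and let $\Pi_s$ be its spectral projection onto
$[0,s]$. Kato's inequality gives $\|e^{-tP}\|^2_{L^2\to L^\infty}\le Ct^{-2}$. A
dyadic decomposition then gives $\|P^{-1/2}\Pi_s\|^2_{L^2\to L^\infty}\le Cs$. So
$\sum_i|\langle\Pi_sf_i(x),e\rangle|^2\le Cs$ for each unit vector $e$ in the
fibre at $x$. By the triangle inequality in $\C^M$,
\[
 \sum_i|\langle(1-\Pi_s)f_i(x),e\rangle|^2\ge
 \bigl(\langle\rho_f(x)e,e\rangle^{1/2}-(Cs)^{1/2}\bigr)_+^2.
\]
Integrate over $s>0$, sum over an eigenbasis of $\rho_f(x)$, and integrate over
$Y$. The result is $M\ge\sum\|f_i\|_{H^1}^2\ge c\|\rho_f\|^2$.

\emph{Step 3: small eigenvalues.} Let $\mathsf D=\bar\partial+\bar\partial^*$ and
$0<\lambda\le1$. Let $M_k$ be the number of eigenvalues at most $\lambda$ of
$\mathsf D^2$ on $E$-valued $(0,k)$-forms. Then $h^0-h^1\ge M_0-M_1$. Choose an
$H^1$-orthonormal basis $f_i$ of the corresponding space of $(0,1)$-forms. The
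Weitzenb\"ock formula and Steps 1 and 2 give
\[
 M_1\le C\sum\|f_i\|^2+C\int|\Theta||\rho_f|
 \le C\sum\|u^*f_i\|^2+C\sqrt{\epsilon M_1}.
\]
As $H^1(\OO_Y)=0$, we can write $u^*f_i=\mathsf Dg_i$ with
$\|\sum z_ig_i\|_{H^1}^2\le C\sum|z_i|^2$. Therefore
\[
 \sum\|u^*f_i\|^2=\sum\langle\mathsf D(u^*f_i),g_i\rangle
 \le C\sqrt\lambda\,M_1+C\int|\nabla u|\,|\rho_f|^{1/2}|\rho_g|^{1/2}
 \le C\sqrt\lambda\,M_1+C\sqrt{\epsilon M_1}.
\]
Fix $\lambda$ small. Then $M_1\le C\epsilon$.

Finally, the Hermitian form
$\lambda^{-1}\|\bar\partial(uz)\|^2+\vol(Y)|z|^2-\|uz\|^2$ on $\C^r$ is
nonnegative and has trace at most $C\epsilon$. So it is less than $\vol(Y)|z|^2$
for all nonzero $z$ in a subspace of codimension at most $C\epsilon$. There
$\|\bar\partial(uz)\|^2<\lambda\|uz\|^2$, and so $M_0\ge r-C\epsilon$.
\end{proof}

\subsection{Comparison with flat bundles}
We now work with sequences of objects and suppress the index. A sequence of
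torsion-free sheaves $Q$ of ranks $r>0$ is \emph{almost flat} if $\kappa(Q)=o(r)$
and its slope HN factors $Q_i$, of ranks $r_i$ and slopes $\mu_i$, satisfy
$\sum r_i\mu_i^2=o(r)$. Then also $\sum r_i|\mu_i|=o(r)$ and
$\sum\Delta(Q_i)=o(r)$. The \emph{total rank} of a complex is the sum of the
ranks of its cohomology sheaves.

\begin{proposition}\label{prop:flat}
Let $Q$ be almost flat with all $\mu_i\in[-1,1]$. There are flat bundles $W'$ and
morphisms $Q\xleftarrow{f}Q^+\xrightarrow{g}W'$ in $\Db(X)$ such that
$|\Cone f|_2=o(r)$ and $\Cone g$ has total rank $o(r)$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $n=2$, and let $\varpi\colon Y\to X$ be the
universal cover. Filter $\varpi^*Q$ with slope stable torsion-free factors $G$,
refining its HN filtration. By \cite{Donaldson}, $G^\vee$ has a
Hermitian--Einstein metric. Both its curvature integral and the length of
$G^{\vee\vee}/G$ are at most $C(\mu(G)^2\rk G+\Delta(G))$. The function
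$\hom(-,\OO_Y)-\ext^1(-,\OO_Y)$ is superadditive in short exact sequences. So
Proposition~\ref{prop:analytic} gives $h^0(E)\ge r-o(r)$ for
$E=(\varpi^*Q)^\vee$.

Let $E'\subset E$ be generated by the global sections. Its degree is $o(r)$. The
sections inject into those of $E'|_\Gamma$ for a general curve
$\Gamma\in|2\varpi^*H|$, and $E'|_\Gamma$ is globally generated. Hence
$h^0(E)\le\rk E'+o(r)$. So both $h^0(E)$ and $\rk E'$ equal $r+o(r)$. Take
$Q^+=Q$, and let $g$ be the descent of the equivariant map
$\varpi^*Q\to\OO_Y\otimes H^0(E)^\vee$.

Let $n\ge3$. Choose $t$ with $\psi(t-1)\ge\frac78$. By Lemma~\ref{lem:negative},
choose $N$ with $T^{t-N}W[1]\in\cP_2(\le\frac12)$. Let
$i\colon D\hookrightarrow X$ be very general in $|NH|$, so that
$\pi_1(D)=\pi_1(X)$. Langer's restriction inequality \cite[Theorem~3.1]{Langer},
with the Hodge index theorem, says that the HN factors of $Q_i|_D$ satisfy
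$\sum_kr_{ik}(\mu_{ik}-\mu_i)^2\le C\Delta(Q_i)$. The HN polygon of $Q|_D$ lies
below that of $\bigoplus Q_i|_D$, so $Q|_D$ is almost flat. Its HN factors with
slopes outside $[-1,1]$ have total $|\cdot|_1$-size $o(r)$.

Apply the induction hypothesis to the remaining subquotient of $Q|_D$, and pull
back to the subsheaf with slopes at least $-1$. We obtain morphisms
$Q|_D\leftarrow Q_D^+\to W'|_D$, with $W'$ flat on $X$. The first has a cone $G$
with $|G|_1=o(r)$, and the second has a cone of total rank $o(r)$. Let $Q'$ be
the homotopy fibre product of $Q$ and $i_*Q_D^+$ over $i_*(Q|_D)$. Then
$\Cone(Q'\to Q)=i_*G$, and $|i_*G|_2=o(r)$ by Lemma~\ref{lem:push}.

By Lemma~\ref{lem:tilt}(2), the $\sigma_2$-HN factors $A_k$ of $T^tQ_i$ have
phases $\phi_k\in(0,\psi_i]$, where
$\psi_i=\psi(\mu_i+t)\in[\frac78,\psi(t+1)]$. Moreover,
\[
 \sum_km(A_k)\sin\pi(\psi_i-\phi_k)=c_2\Delta(Q_i)\sin\pi\psi_i.
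\]
Hence $m((T^tQ_i)_{\le3/4})\le C\Delta(Q_i)$. By \eqref{eq:low} and the
subadditivity of $e_2$, we get $m((T^tQ')_{\le1/2})=o(r)$. Put
$Q^+=U^t((T^tQ')_{>1/2})$. The natural map $f\colon Q^+\to Q$ then has
$|\Cone f|_2=o(r)$.

The composite $Q^+\to i_*(W'|_D)\to W'(-D)[1]$ vanishes in $\D_2$, by the choice
of $N$. So the first map lifts to $g\colon Q^+\to W'$. After changing $Q^+$ in
codimension at least three, $f$ and $g$ are defined in $\Db(X)$. Take derived
fibres at the generic point of $D$. There $f$ and $g$ factor through the same map
to $Q_D^+$, and $\Cone f$ has dimension at most $C|\Cone f|_1=o(r)$. Hence the
fibre of $\Cone g$ has dimension $o(r)$, and this bounds its total rank.
\end{proof}

\section{The range of the global dimension function}\label{sec:range}
In this section, we prove the following theorem.

\begin{theorem}\label{thm:range}
If $\pi_1(X)$ is finite and $K_X\not\equiv0$, then $\gldim$ takes every value in
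$(n,\infty)$ on $\Stab^\dagger(X)$.
\end{theorem}

\subsection{Separating the flat bundles}
\begin{lemma}\label{lem:count}
Let $F$ lie in a heart containing the $S_i$. Suppose $F$ has a filtration whose
factors are copies of the $S_i$ and further objects $G_k$. If $\Hom(W,F)=0$ or
$\Hom(F,W)=0$, then $\sz(F)\le C\sum\sz(G_k)$, with $C$ depending only on $X$.
\end{lemma}

\begin{proof}
The function $\hom(W,-)-\ext^1(W,-)$ is superadditive, and it is positive on each
$S_i$. So if $\Hom(W,F)=0$, the number of factors $S_i$ is at most
$\sum\ext^1(W,G_k)$. The other case is dual.
\end{proof}

\begin{lemma}\label{lem:induction}
For $2\le j\le n$ there is $\mathbf w$ such that $\tau_j=\sigma_j(\mathbf w)$,
with slicing $\cP$, has the following properties.
\begin{enumerate}
\item The $S_i$ are stable of a common phase $\theta\in(0,\frac12)$.
\item There are $\delta\in(0,\theta)$ and a form $\ell$ of degree at most $j$
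with $\ell(\OO_X)<0$, such that $\ell(F)\ge0$ whenever
$F\in\cP(\theta-\delta,\theta+\delta)$ and $\Hom(F,W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $j=2$.} Part (1) is Lemma~\ref{lem:tilt}(3). Suppose (2) fails.
Then for every $\delta$, the class $v(\OO_X)$ lies in the closed convex cone
generated by the classes in (2). Taking direct sums, we find a sequence
$F\in\cP_2(\theta-o(1),\theta+o(1))$ with
\[
 \Hom(F,W)=0,\qquad v(F)=r\,v(\OO_X)+o(r),\qquad r>0.
\]
We have $|F|_1\le C|F|_2=O(r)$, and $\mu_{\min}(H^0F)\ge-o(1)$ by
Lemma~\ref{lem:tilt}(1). The slopes of $H^{-1}F$ are at most $\beta<0$, and
$\deg F=o(r)$. Hence the rank and degree of $H^{-1}F$ are $o(r)$. So are the
degree of the torsion of $H^0F$, and the sum $\sum r_i|\mu_i|$ over its other HN
factors.

Let $Q$ be the quotient of $H^0F$ formed by the HN factors of slope at most one,
and let $E=\ker(F\to Q)\in\A_2$. The rank and degree of $E$ are $o(r)$. As a
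subobject of $F$, it has phases less than $\frac12$, so $b_2(E)\le0$. Thus
$\kappa(Q)\ge-o(r)$. By Bogomolov's inequality, $Q$ is almost flat, of rank
$r+o(r)$.

Take $f$ and $g$ as in Proposition~\ref{prop:flat}. The map $F\to Q\to\Cone f$
factors through $G=(\Cone f)_{\ge\theta/2}$, and $|G|_2=o(r)$. Complete it to a
triangle $F'\to F\to G$. The map $F'\to Q$ lifts to $Q^+$. Composing with $g$
gives $u\colon F'\to W'$, whose generic image has corank $o(r)$.

The space $\Hom(W',W)$ has dimension $r+o(r)$. The $\varphi$ with $\varphi u=0$
factor through a flat quotient of $W'$ of rank $o(r)$, so they form a subspace of
dimension $o(r)$. By Lemma~\ref{lem:ext}, the $\varphi$ for which $\varphi u$
extends to $F$ form a subspace of codimension $o(r)$. Hence $\Hom(F,W)\ne0$, a
contradiction.

\emph{From $j$ to $j+1$.} Let $\tau_j,\cP,\theta,\delta,\ell$ be given. Write
$\cP_w$ and $B_w$ for the slicing and the imaginary part of
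$\sigma_{j+1}(\mathbf w,w)$. By Proposition~\ref{prop:over},
$\pi\cP_w(0,1]=\cP(\vartheta(w),\vartheta(w)+1]$.

Choose $w'$ with $\vartheta(w')=\theta$. By \eqref{eq:criterion},
$S_i[1]\in\cP_{w'}(1)$. This object has simple image under $\pi$, and it has no
nonzero morphisms to or from $\cS$. So it is stable. Hence, for $w$ slightly
greater than $w'$, the $S_i$ are stable of a small positive phase.

Fix $w''>w'$ such that the slicings $\cP_w$ with $w\in[w',w'']$ are at distance
less than $\frac12$ from each other. Let $w>w'$ be close to $w'$, and let
$F\in\cP_w(0,\frac12)$ satisfy $\Hom(F,W)=0$. Then
$\pi F\in\cP(\vartheta(w),\vartheta(w'')+1]$. Let $F_1\to\pi F\to F_0$ be the
truncation with $F_1\in\cP(\ge\theta+\delta)$ and
$F_0\in\cP(\vartheta(w),\theta+\delta)$.

By Lemma~\ref{lem:points}(2), these objects have no cohomology sheaves in
positive degrees. So $\Hom(F_0,W)$ embeds in $\Hom(\pi F,W)$, which equals
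$\Hom(F,W)=0$ by Hartogs' theorem. Thus $\ell(F_0)\ge0$. Also $B_w(F_0)\ge0$ and
$B_w(F_1)\ge c\,m(F_1)$, with $c$ independent of $w$. So there is $C$,
independent of $w$, with $(\ell+CB_w)(F)\ge0$. Since $B_w(\OO_X)\to0$ as
$w\to w'$, the form $\ell+CB_w$ proves (2) for $w$ close to $w'$.
\end{proof}

\begin{proposition}\label{prop:isolation}
There are $\tau=(\cP,Z)\in\Sigma$ with $Z$ rational, and a rational form $\ell$
with $\ell(\OO_X)=0$, such that the $S_i$ are stable of phase one and
$\ell(F)\ge c\,m(F)$ for every other stable $F$ of phase close to one.
\end{proposition}

\begin{proof}
Rotate $\tau_n$ so that the $S_i$ have phase $0$; a final rotation will move this
phase to one. Write $B=\Im Z$. Add a positive multiple of $\Re Z$ to $\ell$ so
that $\ell(\OO_X)=0$. For small $\delta$ we then have
\begin{equation}\label{eq:onesided}
 \ell(F)\ge c\,m(F)\quad\text{if }F\in\cP(-\delta,\delta)
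 \text{ and }\Hom(F,W)=0.
\end{equation}
This survives a small perturbation which makes $Z$ and $\ell$ rational and keeps
$B(\OO_X)=\ell(\OO_X)=0$. It settles the stable objects of phase in $[0,\delta)$.

By the support property, we may take $\delta<\frac13$ so small that no semistable
object of mass at most $2\max m(S_i)$ has phase in $(0,\delta)$. Let
$F\in\cP(-\delta,0]$. A nonzero map $F\to S_i$ is surjective in $\cP(-1,0]$. We
claim that its kernel $F'$ lies in $\cP[-1+\delta,0]$. Otherwise the last HN
factor of $F'$ is $G[-1]$, with $G$ of phase in $(0,\delta)$. Then $F$ has a
quotient $F''\in\cP(-\delta,0]$ with $Z(S_i)=Z(F'')+Z(G)$. This gives
$m(G)\le2m(S_i)$, which is excluded.

Replace $F$ by $F'_{>-\delta}$ and repeat. Each step either decreases the
discrete quantity $|B|$, or preserves it and decreases $\Re Z$ by some $m(S_i)$.
So the process stops. We obtain a filtration of $F$ with three kinds of factors:
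copies of the $S_i$; objects of $\cP[-1+\delta,-\delta]$, of total mass at most
$C|B(F)|$; and one object to which \eqref{eq:onesided} applies. The total mass of
the last two kinds is at most $C(\ell(F)+C|B(F)|)$.

If $F$ is stable of negative phase, then $\Hom(W,F)=0$. Lemma~\ref{lem:count} and
the mass-Hom bound give $c\,m(F)\le\ell(F)+C|B(F)|$. For phases close to $0$, the
last term is absorbed into the left-hand side.
\end{proof}

\subsection{Isolating hearts}
Fix $\tau$ and $\ell$ as in Proposition~\ref{prop:isolation}, and put $B=\Im Z$.

\begin{definition}
Let $S_i'$ be shifts of the $S_i$. A bounded heart $\A\subset\Db(X)$
\emph{isolates} the $S_i'$ if the following hold.
\begin{enumerate}
\item[(H1)] $\A$ is noetherian, $B\ge0$ on $\A$, and $\ell\ge0$ on the objects
with $B=0$. The $S_i'$ are simple in $\A$, and $\Ext^1(S_i',S_k')=0$.
\item[(H2)] The number
$\nu(F)=B(F)+\sup_{F'\subset F}\bigl(2\ell(F')-\ell(F)\bigr)$ is finite for all
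$F\in\A$. If $\Hom(S_i',F)=0$ for all $i$, then $\sz(F)\le C\nu(F)$.
\end{enumerate}
\end{definition}

Let $\cN\subset\A$ be the category of direct sums of the $S_i'$. Every $F\in\A$
has a maximal subobject in $\cN$, and the quotient receives no maps from the
$S_i'$. If $B(F)=0$, then $\nu(F)=\ell(F)$. So $\cN$ consists exactly of the
objects with $B=\ell=0$.

\begin{lemma}\label{lem:first}
The heart $\A_\tau$ isolates the $S_i$.
\end{lemma}

\begin{proof}
Condition (H1) is clear. Each stable $G\in\A_\tau$ other than the $S_i$ satisfies
$\pm\ell(G)\ge c\,m(G)-CB(G)$, with the sign $+$ exactly when its phase exceeds
$\frac12$. For $F'\subset F$ this gives
$\ell(F')\le\ell(F'_{>1/2})+CB(F)\le Cm(F)$, so $\nu(F)$ is finite. It also shows
that the stable factors of $F$ other than the $S_i$ have total mass at most
$C\nu(F)$. Now apply Lemma~\ref{lem:count} and the mass-Hom bound.
\end{proof}

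\begin{lemma}\label{lem:light}
Suppose that $\A$ isolates the $S_i'$ and that $\rk S_i'>0$ for all $i$. For small
$\epsilon>0$, the function $Z_\epsilon=-\ell-\epsilon\rk+\ii B$ on $\A$ defines a
point of $\Stab(X)$. Every stable $F\in\A$ other than the $S_i'$ satisfies
$\sz(F)\le C|Z_\epsilon(F)|$, with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
Suppose $\Hom(S_i',F)=0$ for all $i$. If $B(F)=0$, then
$|\rk F|\le C\sz(F)\le C\ell(F)$. It follows that $Z_\epsilon$ is a stability
function. It has the HN property by (S2).

Suppose in addition that $F$ is semistable, and let $F'\subset F$ maximize
$\ell$. Then $\nu(F')\le\nu(F)$, so $|\rk F'|$ and $|\rk F|$ are at most
$C\nu(F)$. Semistability gives $(\ell+\epsilon\rk)(F')\le|Z_\epsilon(F)|$. Hence
\[
 \nu(F)\le4|Z_\epsilon(F)|+C\epsilon\,\nu(F),
\]
and so $\sz(F)\le C|Z_\epsilon(F)|$. Any other semistable object of $\A$ has
phase one, and is an extension of such an $F$ by an object of $\cN$. This gives
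the support property on $K_{\rm num}(X)$.
\end{proof}

\subsection{Rotating the flat bundles}
Call a stable object \emph{heavy} if it is not a shift of some $S_i$. Call
$\sigma\in\Sigma$ \emph{$(M,\epsilon)$-light} if the $S_i$ are stable of a common
phase, $|Z(\OO_X)|\le\epsilon$, and $\sz(F)\le M|Z(F)|$ for all heavy $F$.

\begin{lemma}\label{lem:rotate}
For every $M$ there are $M'$ and $\epsilon_0>0$ with the following property. If
$\sigma$ is $(M,\epsilon)$-light and $\epsilon\le\epsilon_0$, then there is an
$(M',2\epsilon)$-light $\sigma'$ with
$\phi_{\sigma'}(\OO_X)=\phi_\sigma(\OO_X)+\frac14$. Every $\sigma'$-heavy object
of phase $\phi$ is an iterated extension of shifts of the $S_i$ and of
$\sigma$-heavy objects with phases within $M'\epsilon$ of $\phi$.
\end{lemma}

\begin{proof}
All implied constants depend only on $M$. Rotate $\sigma$ so that $\OO_X$ has
phase $\frac12$, and put $Z'=Z-|Z(\OO_X)|\rk$. On heavy objects
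$Z'/Z=1+O(\epsilon)$. By Lemma~\ref{lem:interpolate}, $Z'$ defines
$\sigma'\in\Sigma$ with the same heart $\A$.

The $\sigma$-stable factors of a proper subobject of $S_i$ are heavy. They have
$\Im Z=O(\epsilon)$, mass at least $1/M$, and phase less than $\frac12$. So their
phases are $O(\epsilon)$, and $S_i$ is $\sigma'$-stable of phase $\frac34$.

Let $F\in\A$ be $\sigma'$-heavy. Filter it with $\sigma$-stable factors of
decreasing phases. Some factor is heavy, since extensions of the $S_i$ split. Let
$G$ be the first heavy factor. The corresponding subobject of $F$ is an extension
of $G$ by a flat bundle. It has a direct summand $F'$ which is an extension of
$G$ by a flat bundle with at most $\sum_i\ext^1(G,S_i)=O(|Z(G)|)$ irreducible
summands. Thus $Z'(F')=Z(G)(1+O(\epsilon))$, and stability of $F$ gives
$\phi_\sigma(G)\le\phi_{\sigma'}(F)+O(\epsilon)$. The dual argument applies to
the last heavy factor.

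So all heavy factors $G_k$ have phase $\phi_{\sigma'}(F)+O(\epsilon)$. By
stability, $\Hom(W,F)=0$ or $\Hom(F,W)=0$. Lemma~\ref{lem:count} and its proof
bound $\sz(F)$, and the number of flat factors, by $O(\sum|Z(G_k)|)$. Hence
$\sum|Z(G_k)|\le2|Z'(F)|$ for small $\epsilon$, and $\sz(F)\le M'|Z'(F)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $n=1$, then $X=\PP^1$, and the claim is in \cite[Section~4.2]{WZ}. Let
$n\ge2$. Since $\Sigma\otimes L\subset\Stab^\dagger(X)$,
Proposition~\ref{prop:inf} reduces us to showing that $\gldim$ is unbounded on
$\Sigma$.

By Lemmas~\ref{lem:first}, \ref{lem:light} and~\ref{lem:interpolate}, the pair
$(\A_\tau,Z_\epsilon)$ lies in $\Sigma$ and is $(M,\epsilon)$-light, with $M$
independent of $\epsilon$. Write $\cP_\epsilon$ for its slicing. Given an integer
$s>0$, take $\epsilon$ small and apply Lemma~\ref{lem:rotate} $4s$ times. We
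obtain $\sigma\in\Sigma$ with $\phi_\sigma(\OO_X)=1+s$. Each $\sigma$-stable
object of phase $\phi$ is an iterated extension of shifts of the $S_i$ and of
objects of $\cP_\epsilon(\ge\phi-1)$.

As $K_X\not\equiv0$, some cohomology object $H^k_{\A_\tau}(K_X^{-1})$ does not
lie in the Serre subcategory $\cN$ of flat bundles. The integer $k$ does not
depend on $s$. The functor $H^k_{\A_\tau}$ sends the shifts of the $S_i$ and the
objects of $\cP_\epsilon(>1-k)$ into $\cN$. So the last $\sigma$-HN factor $G$ of
$K_X^{-1}$ has phase at most $2-k$. By Serre duality,
\[
 \Hom(G,\OO_X[n])\simeq\Hom(K_X^{-1},G)^\vee\ne0.
\]
Therefore $\gldim(\sigma)\ge n+s+k-1$, and $s$ is arbitrary.
\end{proof}

\begin{remark}\label{rem:open}
Let $\pi_1(X)$ be arbitrary, and suppose $K_X\cdot\Gamma>0$ for an integral curve
$\Gamma$. For $a\gg0$, $\sigma^a$ restricts to $\Gamma$ \cite{LLL}. So there is a
stable $E\in\Db(\Gamma)$ of phase in $(0,1)$, and it has positive rank $r$ on
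$\Gamma$. Then $Z^a(E\otimes K_X)=Z^a(E)-rK_X\cdot\Gamma$ has greater argument
than $Z^a(E)$. As $d(\cP^a,\cP^a\otimes K_X)$ is small, this gives
$\phi^+(E\otimes K_X)>\phi(E)$, and so $\gldim(\sigma^a)>n$.

Consequently, $\gldim$ is constant on $\Stab^\dagger(X)$ if and only if
$K_X\equiv0$, except possibly when $-K_X$ is nef and $\pi_1(X)$ is infinite. We
do not settle that case.
\end{remark}

\section{Torsion canonical bundles}\label{sec:torsion}
When $K_X$ is a nontrivial flat line bundle, $\OO_X$ and $K_X$ have the same
numerical class. No deformation can separate their phases while both remain
stable. We separate them by tilting instead.

\begin{theorem}\label{thm:torsion}
Suppose that $\pi_1(X)\simeq\Z/2$ and that $K_X$ is the nontrivial flat line
bundle. Let $j>0$ be even, and assume $H^k(X,K_X)=0$ for $k\le j+1$. Then there
is $\sigma\in\Stab(X)$ with $\gldim(\sigma)=n+j$.
\end{theorem}

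\begin{proof}
The irreducible flat bundles are $\OO_X$ and $K_X$. For $0\le k\le j$ we
construct a heart $\A^{(k)}$ isolating $\OO_X[-k]$ and $K_X$, starting from
$\A^{(0)}=\A_\tau$.

Let $k<j$, $\A=\A^{(k)}$ and $S=\OO_X[-k]$. As $S$ is simple and
$\Ext^1(S,S)=0$, the sums of copies of $S$ form a torsion class. Its torsion-free
class is $S^\perp=\{F\in\A\mid\Hom(S,F)=0\}$. Let
$\A'=\langle S^\perp,S[-1]\rangle$ be the tilt. Every $F\in\A'$ fits into an
exact sequence
\begin{equation}\label{eq:tilt}
 0\to F_0\to F\to S[-1]^{\oplus e}\to0,\qquad F_0=H^0_\A(F)\in S^\perp.
\end{equation}

We check (H1) for $\A'$. The forms $B$ and $\ell$ agree on $F$ and $F_0$, which
gives the sign conditions. By hypothesis, there are no morphisms and no
nontrivial extensions between $S[-1]$ and $K_X$. So the Serre subcategory
$\cN'\subset\A'$ defined by $B=\ell=0$ consists of the direct sums of $S[-1]$ and
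$K_X$, and these two objects are simple. The functor
$H^0_\A\colon\A'\to\A/\cN$ is exact. Hence an ascending chain $F_i$ of subobjects
of $F$ has $F_i/F_{i_0}\in\cN'$ for some $i_0$ and all $i\ge i_0$. It stops,
because $\Hom(S[-1]\oplus K_X,F/F_{i_0})$ is finite-dimensional.

Next we check (H2), writing $\nu'$ for the function attached to $\A'$. Exactness
of the same functor gives $\nu'(F)\le\nu(F_0)$. Conversely, any subobject of
$F_0$ in $\A$ can be enlarged, without changing $\ell$, until its quotient lies
in $S^\perp$. It is then a subobject of $F$ in $\A'$. So $\nu'(F)=\nu(F_0)$.
Suppose that $F$ receives no maps from $S[-1]$ or $K_X$. Then $F_0$ receives none
from $S$ or $K_X$, and $e\le\ext^1(S[-1],F_0)$. Hence
$\sz(F)\le C\sz(F_0)\le C\nu'(F)$. We put $\A^{(k+1)}=\A'$.

Since $j$ is even, Lemma~\ref{lem:light} gives $\sigma\in\Stab(X)$ with heart
$\A^{(j)}$, for which $\OO_X[-j]$ and $K_X$ are stable of phase one. As
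$\Hom(K_X,\OO_X[n])\ne0$, we have $\gldim(\sigma)\ge n+j$.

For the reverse inequality, note that $\A_\tau\otimes K_X=\A_\tau$ by
Proposition~\ref{prop:inf}. By \eqref{eq:tilt}, the $\A_\tau$-cohomology of an
object of $\A^{(j)}$ lies in degrees $0,\dots,j$, and in degree $j$ it is a sum
of copies of $\OO_X$. Let $F,F'\in\A^{(j)}$ be stable, and suppose that
\[
 \Hom(F,F'[k])\simeq\Hom(F',F\otimes K_X[n-k])^\vee\ne0.
\]
Then $k\le n+j$. If $k<n+j$, the phase difference is less than $n+j$. If $k=n+j$,
then $\Hom(\OO_X,H^0_{\A_\tau}(F)\otimes K_X)\ne0$, that is, $\Hom(K_X,F)\ne0$.
In that case $F\simeq K_X$ has phase one, and the phase difference is at most
$n+j$.
\end{proof}

\begin{example}\label{ex:torsion}
Let $Y$ be a strict Calabi--Yau manifold: it is simply connected, $K_Y$ is
trivial, and $H^k(\OO_Y)=0$ for $0<k<n$. Suppose that $n\ge4$ is even, and let
$X$ be the quotient by a free involution. Then $\chi(\OO_X)=1$. So $K_X$ is the
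nontrivial flat line bundle, and its cohomology lies in degree $n$.
Theorem~\ref{thm:torsion} applies for $j=2,4,\dots,n-2$.

Such $X$ exist for every even $n$ \cite{BNS}. Take for $Y$ a general intersection
of $n+1$ quadrics of the form $Q_i(x_0,\dots,x_n)+Q_i'(y_0,\dots,y_n)$ in
$\PP^{2n+1}$, with the involution $(x:y)\mapsto(x:-y)$.

The product of such an $X$ with a smooth quintic threefold satisfies the
hypotheses for $j=2$. This gives examples in all odd dimensions at least seven,
and completes the proof of Theorem~\ref{thm:B}.
\end{example}

\begin{remark}
We do not know whether $\gldim$ is constant on $\Stab(X)$ for all $X$ with
$K_X\equiv0$ in dimensions $2$, $3$ and $5$. On an Enriques surface,
$H^2(X,K_X)\ne0$ obstructs the construction above.
\end{remark}

\end{document}
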